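\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}^1}
\newcommand{\Breg}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\serv}{\mathsf{serv}}
\newcommand{\move}{\mathsf{move}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A multiscale entropy on the simplex \\ for MTS on general metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ebrahimnejad and Lee (2022) on metrical task systems (MTS): on every $n$-point metric space, mirror descent with a multiscale entropy defined directly from the metric is $1$-competitive for service costs and $O((\log n)^2)$-competitive for movement costs. Our regularizer is a convex function on the probability simplex, given by one formula in the distances. The analysis rests on a monotonicity property of the associated Gibbs measure and one exponential moment estimate. It needs no nets, random partitions, or depth reduction, and no earlier result about trees.
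\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix a metric space $(X,d)$ with $n\ge 2$ points and diameter $D$. In the metrical task systems problem of Borodin, Linial, and Saks \cite{BLS92}, an online algorithm starts at a given state $\rho_0\in X$. In round $t$ it is shown a function $c_t:X\to\R_+$, chooses a state $\rho_t$, and pays the \emph{service cost} $c_t(\rho_t)$ and the \emph{movement cost} $d(\rho_{t-1},\rho_t)$. The algorithm may be randomized, and the input is fixed in advance. Write $\serv$ and $\move$ for the expected totals of the two costs. Write $\cost^*$ for the least total cost of a sequence of states that starts at $\rho_0$ and is chosen offline. The algorithm is \emph{$\alpha$-competitive for service costs} if $\serv\le\alpha\,\cost^*+\beta$ for some $\beta$ independent of the input, and likewise for movement costs.

Polylogarithmic competitive ratios were first obtained by embedding $X$ into a random hierarchically separated tree (HST) \cite{Bar96,BBBT97,FM03,FRT04}. By this route, Bubeck, Cohen, Lee, and Lee \cite{BCLL21} reached the ratio $O((\log n)^2)$, and Coester and Lee \cite{CL22} reached it while being $1$-competitive for service costs. Bubeck, Coester, and Rabani \cite{BCR23} later showed that some spaces require the ratio $\Omega((\log n)^2)$.

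\paragraph{Competitive analysis via mirror descent.}
Let $\Delta_X$ be the simplex of probability distributions on $X$, and let $\W$ be the $L^1$ transportation distance on it. It suffices to choose distributions $\mu_t\in\Delta_X$ online, starting from the point mass $\mu_0$ at $\rho_0$. Sampling $\rho_t$ given $\rho_{t-1}$ from an optimal coupling of $\mu_{t-1}$ and $\mu_t$ then yields
\[
 \serv=\sum_t\langle c_t,\mu_t\rangle,\qquad \move=\sum_t\W(\mu_{t-1},\mu_t).
\]
Mirror descent chooses $\mu_t$ by trading the service cost against a Bregman divergence from $\mu_{t-1}$. It entered competitive analysis in \cite{ABBS10,BCN14} and was developed for trees in \cite{BCLLM18,BCLL21,CL22}. Bubeck asked whether it can be made to work on a general metric space without a random embedding, and Ebrahimnejad and Lee \cite{EL22} showed that it can, with the guarantees of \cite{CL22}. We prove their result in the following form. Logarithms are natural.

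\begin{theorem}\label{thm:main}
On every $n$-point metric space, the mirror descent algorithm \eqref{eq:md}, run with the multiscale entropy \eqref{eq:phi} and step size $L=40\log n$, satisfies
\[
 \serv\le\cost^*+2D,\qquad \move\le 5600\,(\log n)^2\,(\cost^*+3D)
\]
for every initial state and every cost sequence.
\end{theorem}

\paragraph{Comparison with earlier proofs.}
The proof in \cite{EL22} builds a directed acyclic graph (DAG) from greedily chosen nets, bounds its distortion using the random partitions of \cite{CKR01}, and shortens it by contracting heavy paths. It then extends the tree analysis of \cite{CL22}, in which every vertex carries its own learning rates, noise terms, Lagrange multipliers, and auxiliary potential. The shorter route to the same ratios, through \cite{FRT04}, also needs that tree analysis.

Like \cite{EL22}, we describe a point by a sequence of centers, one per scale. We make two changes. First, any point may be a center at any scale, at a price that grows with its distance, so there is no graph to construct. Second, we minimize over the centers and add noise only once, to the distribution on $X$. The dual variable is then a single function on $X$, and the dynamics have a single simplex constraint. A tail bound for independent random variables (Lemma~\ref{lem:local}) supplies both factors of $\log n$.

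Our regularizer differs from that of \cite{EL22}, and we do not use or reprove their intermediate theorems about DAGs. Neither main theorem asserts a running time, but their representation is smaller: with $K+1$ scales, their DAG has $O(n(K+1))$ vertices, whereas evaluating our regularizer directly involves $n^{K+1}$ sequences.

\paragraph{Sources of the ideas.}
Weighting conditional entropies by scale is due, in this setting, to \cite{CL22}. Giving each point many representatives in one tree goes back to Bartal and Mendel \cite{BM04}. The recursion in Section~\ref{sec:gibbs} and its variational description are those of the nested logit model \cite{McF78,MMRZ22} and of multiscale Gibbs measures \cite{AA20}. Keeping an entropy away from the boundary of the simplex is standard \cite{HW01,BCN14}, and regularizing a work function appears in \cite{ABBS10}. We charge only for outgoing mass, using a height potential, as in \cite{BCLLM18,CL22}. The telescoping in Lemma~\ref{lem:local} is a smooth version of the volume-ratio argument of \cite{FRT04,KLMN05}, with exponential weights suggested by \cite{MPX13}. Section~\ref{sec:service} is the be-the-leader argument \cite{KV05}. Everything we need from these works is proved below.

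\section{The multiscale entropy on the simplex}

Let $r_0$ be the least distance between distinct points of $X$, and put $r_k:=2^kr_0$. Let $K\ge0$ be the least integer with $r_K\ge D$, so that $r_K<2D$. We view a sequence $u=(u_0,\dots,u_K)\in X^{K+1}$ as a state $u_0$ together with a \emph{center} $u_k$ at each scale $k\ge1$. Its \emph{energy} is
\[
 \cE(u):=\sum_{k=1}^K\bigl(d(u_0,u_k)-r_k\bigr)_+ .
\]
Write $u_{\ge k}:=(u_k,\dots,u_K)$ and $u_{>k}:=u_{\ge k+1}$. For $p\in\Delta_X$, define
\begin{equation}\label{eq:phi}
 \Phi(p):=\min\Bigl\{\E\,\cE(U)-\sum_{k=0}^K r_k\,H(U_k\mid U_{>k})\;:\;U_0\sim p\Bigr\}.
\end{equation}
Here $H$ is Shannon entropy, and the minimum is over the laws of a random sequence $U\in X^{K+1}$. Conditional entropy is a continuous concave function of the joint law, and the constraint is linear. Hence the minimum is attained and $\Phi$ is convex.

\subsection{Mirror descent dynamics}

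By a \emph{regularizer} we mean a convex function $\Phi:\Delta_X\to\R$ that is differentiable and strictly convex on the relative interior of $\Delta_X$. Let $\nu$ be the uniform distribution on $X$. The noisy version of $\Phi$ and its Bregman divergence are
\[
 \hat\Phi(\mu):=2\,\Phi\Bigl(\frac{\mu+\nu}{2}\Bigr),\qquad
 \Breg(\mu\,\|\,\mu'):=\hat\Phi(\mu)-\hat\Phi(\mu')-\langle\nabla\hat\Phi(\mu'),\mu-\mu'\rangle .
\]
The function $\hat\Phi$ is differentiable and strictly convex on all of $\Delta_X$. Given a step size $L$, the algorithm plays
\begin{equation}\label{eq:md}
 \mu_t:=\argmin_{\mu\in\Delta_X}\bigl\{L\langle c_t,\mu\rangle+\Breg(\mu\,\|\,\mu_{t-1})\bigr\}.
\end{equation}
The costs need not be small, and they are not split into pieces.

\subsection{Metric compatibility}

For $p$ in the relative interior of $\Delta_X$, call $w:X\to\R$ a \emph{potential} of $p$ if $p$ minimizes $\langle w,\cdot\rangle+\Phi$ over $\Delta_X$. For a regularizer this says that $w=-\nabla\Phi(p)$, up to an additive constant. We ask three things of $\Phi$.

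\begin{itemize}
\item It is \emph{monotone} if, whenever $p\ne p'$ have potentials $w,w'$ and $x$ minimizes $w'-w$, we have $p'(x)>p(x)$.
\item It is \emph{$L$-Lipschitz} if, whenever $p\ge\frac1{2n}$ at every point, its potentials satisfy $w(x)-w(y)\le L\,d(x,y)$ for all $x,y\in X$.
\item It is \emph{$S$-stable} if, whenever $p_0,\dots,p_T$ have potentials $w_0\le w_1\le\dots\le w_T$, we have
\[
 \sum_{t=1}^T\W(p_{t-1},p_t)\le S\,\bigl(\|w_T-w_0\|_\infty+D\bigr).
\]
\end{itemize}

Theorem~\ref{thm:main} is the combination of the following two statements. We prove the first in Section~\ref{sec:analysis} and the second in Section~\ref{sec:compat}.

\begin{theorem}\label{thm:alg}
If a regularizer is monotone, $L$-Lipschitz with $L\ge1$, and $S$-stable, then the algorithm \eqref{eq:md} satisfies $\serv\le\cost^*+2D$ and $\move\le2LS\,(\cost^*+3D)$.
\end{theorem}

\begin{theorem}\label{thm:reg}
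The function \eqref{eq:phi} is a regularizer. It is monotone, $(40\log n)$-Lipschitz, and $(70\log n)$-stable.
\end{theorem}

Besides basic properties of entropy, we use two textbook facts. Kantorovich duality states that $\W(p,p')$ is the maximum of $\langle f,p'-p\rangle$ over $1$-Lipschitz functions $f$. A convex function has a subgradient at each relative interior point of its domain, and it is differentiable there (within the affine hull) when that subgradient is unique \cite[Theorems 23.4 and 25.1]{Roc70}.

\section{Compatibility of the entropy with $(X,d)$}\label{sec:compat}

In Section~\ref{sec:gibbs} we identify the minimizer in \eqref{eq:phi} and prove monotonicity. Section~\ref{sec:local} shows that its centers stay close to the state. The Lipschitz and stability bounds follow from this in Sections~\ref{sec:lip} and~\ref{sec:stable}.

\subsection{The Gibbs measure}\label{sec:gibbs}

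Given $w:X\to\R$, define functions $F_0,\dots,F_{K+1}$ on $X^{K+1}$, with $F_k$ depending only on $u_{\ge k}$, by
\[
 F_0(u):=w(u_0)+\cE(u),\qquad
 F_{k+1}(u):=-r_k\log\sum_{y\in X}e^{-F_k(y,\,u_{>k})/r_k}.
\]
The last of these is a constant, which we call $G(w)$. For each fixed $u_{>k}$, the numbers
\[
 q_k(u):=e^{(F_{k+1}(u)-F_k(u))/r_k}
\]
form a probability distribution in $u_k$. In particular, $F_{k+1}\le F_k$.

Let $P_w$ be the law of the sequence $U$ obtained by sampling $U_K,U_{K-1},\dots,U_0$ in turn from these distributions. Write $\E_w$ for its expectation, $P_w(u_{\ge k})$ for the probability that $U_{\ge k}=u_{\ge k}$, and $p_w$ for the law of $U_0$. All these probabilities are positive, and they are unchanged when a constant is added to $w$.

Let $\partial_h$ denote the derivative with respect to $w$ in the direction $h$. The recursion gives $\partial_hF_{k+1}=\sum_{u_k}q_k\,\partial_hF_k$, so by induction
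\begin{equation}\label{eq:deriv}
 \partial_hF_k(u)=\E_w[h(U_0)\mid U_{\ge k}=u_{\ge k}],\qquad \partial_hG(w)=\langle h,p_w\rangle .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $h:X\to\R_+$.
\begin{enumerate}
\item[(a)] For $0\le k\le K$, we have $-\partial_hP_w(u_{\ge k})\le\frac1{r_k}\E_w\bigl[h(U_0)\one\{U_{\ge k}=u_{\ge k}\}\bigr]$.
\item[(b)] If $h(u_0)=0$ and $h$ is not identically zero, then $P_{w+h}(u)>P_w(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1/r_{j-1}-1/r_j=1/r_j$, we have
\[
 \log P_w(u_{\ge k})=\sum_{j=k}^K\frac{F_{j+1}(u)-F_j(u)}{r_j}
 =-\frac{F_k(u)}{r_k}+\sum_{j=k+1}^K\frac{F_j(u)}{r_j}+\frac{G(w)}{r_K}.
\]
By \eqref{eq:deriv}, each $F_j$ is nondecreasing in $w$, and $G$ is strictly increasing in every coordinate. For (a), differentiate and discard the nonnegative terms. For (b), take $k=0$ and note that adding $h$ to $w$ leaves $F_0(u)$ unchanged.
\end{proof}

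\begin{lemma}\label{lem:dual}
The function $\Phi$ is a monotone regularizer, and $w$ is a potential of $p$ if and only if $p=p_w$.
\end{lemma}

\begin{proof}
We have $F_0=G(w)+\sum_kr_k\log(1/q_k)$. For any law of $U$, nonnegativity of relative entropy gives $\E\log(1/q_k(U))\ge H(U_k\mid U_{>k})$, and equality holds for all $k$ exactly when the law is $P_w$. Thus
\[
 \E\,w(U_0)+\E\,\cE(U)-\sum_{k=0}^Kr_kH(U_k\mid U_{>k})\ge G(w),
\]
with equality exactly at $P_w$. So $p_w$ is the unique minimizer of $\langle w,\cdot\rangle+\Phi$.

Suppose that $w'-w$ is not constant and is minimized at $x$. Shift $w'$ so that this minimum is zero, and sum Lemma~\ref{lem:mono}(b) over the sequences with $u_0=x$. This gives $p_{w'}(x)>p_w(x)$, which is monotonicity. It also shows that $p_w$ determines $w$ up to a constant. The potentials of $p$ are the negatives of its subgradients, so $\Phi$ is differentiable on the relative interior. It is strictly convex there because the minimizers above are unique.
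\end{proof}

\subsection{Localization of the centers}\label{sec:local}

We measure how far the centers are from the state by
\[
 \Lambda(u):=\sum_{k=1}^K\frac{d(u_0,u_k)}{r_k}.
\]
The following bound depends on neither $w$ nor the number of scales.

\begin{lemma}\label{lem:local}
For every $w:X\to\R$ and $x\in X$,
\[
 \E_w\bigl[\Lambda(U)\one\{U_0=x\}\bigr]\le8\,p_w(x)\log n+\frac2n .
\]
\end{lemma}

\begin{proof}
Add $m$ to $w$ at every point other than $x$, and let $m\to\infty$. By Lemma~\ref{lem:mono}(b), this only increases the probability of each sequence with $u_0=x$. In the limit, $q_0(x,u_{>0})=1$ and
\[
 F_1(u)=w(x)+\sum_{k=1}^K(d(x,u_k)-r_k)_+ .
\]
This is a sum of functions of separate coordinates, so each later step of the recursion replaces one summand by a constant. The centers therefore become independent, and for the original $w$ we obtain
\begin{equation}\label{eq:dom}
 P_w(x,u_1,\dots,u_K)\le\prod_{k=1}^K\pi_k(u_k),
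\end{equation}
where $\pi_k$ is the probability distribution on $X$ proportional to $y\mapsto e^{-(d(x,y)/r_k-1)_+}$.

Put $V_k:=\sum_ye^{-d(x,y)/r_k}$, so that $1\le V_k\le V_{k+1}\le n$. From $s-1\le(s-1)_+\le s$ for $s\ge0$, we get $\pi_k(y)\le3e^{-d(x,y)/r_k}/V_k$. Hence
\[
 \sum_y\pi_k(y)\,e^{d(x,y)/(2r_k)}
 =1+\sum_y\pi_k(y)\bigl(e^{d(x,y)/(2r_k)}-1\bigr)
 \le1+3\,\frac{V_{k+1}-V_k}{V_k}
 \le\Bigl(\frac{V_{k+1}}{V_k}\Bigr)^3 .
\]
The product over $k$ telescopes, so \eqref{eq:dom} gives $\E_w[e^{\Lambda(U)/2}\one\{U_0=x\}]\le n^3$. Finally, the inequality $z\le e^z$ at $z=\Lambda/2-4\log n$ reads $\Lambda\le8\log n+2n^{-4}e^{\Lambda/2}$, and the lemma follows.
\end{proof}

\subsection{The Lipschitz bound}\label{sec:lip}

\begin{lemma}\label{lem:lip}
If $p_w(x)\ge\frac1{2n}$, then $w(x)-w(y)\le(40\log n)\,d(x,y)$ for every $y\in X$.
\end{lemma}

\begin{proof}
Let $\delta:=d(x,y)>0$, and let $j$ be the number of indices $k\in\{0,\dots,K\}$ with $r_k<2\delta$. Then $j\ge1$ and $\sum_{k<j}r_k<4\delta$.

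Take any $u$ with $u_0=x$, and form $u'$ by replacing each of $u_0,\dots,u_{j-1}$ with $y$. Since $F_j(u)=F_j(u')\le F_0(u')$, we have
\[
 F_0(u)-F_0(u')\le F_0(u)-F_j(u)=\sum_{k<j}r_k\log\frac1{q_k(u)} .
\]
The centers of $u'$ at scales below $j$ contribute no energy, so
\[
 w(x)-w(y)\le\sum_{k<j}r_k\log\frac1{q_k(u)}
 +\sum_{k=j}^K\Bigl[(d(y,u_k)-r_k)_+-(d(x,u_k)-r_k)_+\Bigr].
\]
Each bracket is at most $\delta$. It vanishes when $d(x,u_k)\le r_k/2$, because $\delta\le r_k/2$ for $k\ge j$. In either case it is at most $2\delta\,d(x,u_k)/r_k$, so the second sum is at most $2\delta\Lambda(u)$.

Now average over $P_w$ conditioned on $U_0=x$. Lemma~\ref{lem:local} bounds the conditional mean of $\Lambda(U)$ by $8\log n+4$. Since $\E_w[1/q_k(U)]=n$, the conditional mean of $1/q_k(U)$ is at most $2n^2\le n^3$. By Jensen's inequality, that of $\log(1/q_k(U))$ is at most $3\log n$. Altogether,
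\[
 w(x)-w(y)\le12\,\delta\log n+2\delta\,(8\log n+4)\le40\,\delta\log n.\qedhere
\]
\end{proof}

\subsection{The stability bound}\label{sec:stable}

\begin{lemma}\label{lem:stable}
The regularizer $\Phi$ is $(70\log n)$-stable.
\end{lemma}

\begin{proof}
Put $\ell_k(u):=d(u_k,u_{k+1})$ for $k<K$, and $\ell_K(u):=D$. Each $\ell_k$ depends only on $u_{\ge k}$, and the triangle inequality through $u_0$ gives
\begin{equation}\label{eq:len}
 \sum_{k=0}^K\frac{\ell_k(u)}{r_k}\le1+3\Lambda(u).
\end{equation}
Define the height $\Psi(w):=\E_w\sum_k\ell_k(U)$. Summing Lemma~\ref{lem:local} over $x$ gives $\E_w\Lambda(U)\le8\log n+2$. With $r_K<2D$ and \eqref{eq:len}, this yields $0\le\Psi(w)\le(14+48\log n)D$.

Consider one step from $w$ to $w'=w+h$, where $h\ge0$. Let $f$ be $1$-Lipschitz, shifted so that it vanishes somewhere. Then $f(u_0)=f(u_K)+\sum_{k<K}(f(u_k)-f(u_{k+1}))$. The term with index $k$ depends only on $u_{\ge k}$ and has absolute value at most $\ell_k(u)$. By Kantorovich duality and the identity $|b-a|=b-a+2(a-b)_+$,
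\begin{align*}
 \W(p_w,p_{w'})&\le\sum_{k=0}^K\sum_{u_{\ge k}}\ell_k(u)\,\bigl|P_{w'}(u_{\ge k})-P_w(u_{\ge k})\bigr|\\
 &=\Psi(w')-\Psi(w)+2\sum_{k=0}^K\sum_{u_{\ge k}}\ell_k(u)\,\bigl(P_w(u_{\ge k})-P_{w'}(u_{\ge k})\bigr)_+ .
\end{align*}
Integrate Lemma~\ref{lem:mono}(a) along the segment from $w$ to $w'$. Using \eqref{eq:len}, Lemma~\ref{lem:local}, and \eqref{eq:deriv} in turn, the last double sum is at most
\begin{align*}
 \int_0^1\E_{w+sh}\bigl[h(U_0)\,(1+3\Lambda(U))\bigr]\,ds
 &\le(1+24\log n)\int_0^1\langle h,p_{w+sh}\rangle\,ds+6\langle h,\nu\rangle\\
 &=(1+24\log n)\bigl(G(w')-G(w)\bigr)+6\langle w'-w,\nu\rangle .
\end{align*}
Every term now telescopes along $w_0\le\dots\le w_T$. The gradient of $G$ is a probability vector, so both $G(w_T)-G(w_0)$ and $\langle w_T-w_0,\nu\rangle$ are at most $\|w_T-w_0\|_\infty$. Therefore
\[
 \sum_{t=1}^T\W(p_{w_{t-1}},p_{w_t})\le(14+48\log n)\bigl(\|w_T-w_0\|_\infty+D\bigr),
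\]
and $14+48\log n\le70\log n$ for $n\ge2$.
\end{proof}

Lemmas~\ref{lem:dual}, \ref{lem:lip}, and~\ref{lem:stable} together prove Theorem~\ref{thm:reg}.

\section{Algorithm and competitive analysis}\label{sec:analysis}

We now prove Theorem~\ref{thm:alg}. It suffices to treat the first $T$ rounds, for arbitrary $T$.

\subsection{Evolution of the potentials}

Put $p_t:=(\mu_t+\nu)/2$, and let $w_t$ be a potential of $p_t$. Then $w_t=-\nabla\hat\Phi(\mu_t)$ up to a constant. Since $p_t\ge\frac1{2n}$, each $w_t$ is $L$-Lipschitz.

The gradient at $\mu_t$ of the objective in \eqref{eq:md} is $Lc_t+w_{t-1}-w_t$. By optimality, this function on $X$ attains its minimum at every point in the support of $\mu_t$. Choose the additive constant in $w_t$, for $t=1,2,\dots$ in turn, so that the minimum is zero. Then
\begin{equation}\label{eq:kkt}
 w_t\le w_{t-1}+Lc_t,\quad\text{with equality on the support of }\mu_t .
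\end{equation}
The next lemma says that $w_t/L$ behaves like a work function.

\begin{lemma}\label{lem:work}
We have $w_0\le w_1\le\dots\le w_T$ and $\|w_T-w_0\|_\infty\le L\,(\cost^*+2D)$.
\end{lemma}

\begin{proof}
We claim that $w_t-w_{t-1}$ attains its minimum on the support of $\mu_t$. If $p_t=p_{t-1}$, the difference is constant. Otherwise, monotonicity gives $\mu_t(x)>\mu_{t-1}(x)\ge0$ at any minimizer $x$. This proves the claim, and \eqref{eq:kkt} then shows that the minimum is nonnegative.

Let $\rho^*_0=\rho_0,\rho^*_1,\dots,\rho^*_T$ be an optimal offline sequence. By \eqref{eq:kkt} and the Lipschitz bound for $w_{t-1}$,
\[
 w_t(\rho^*_t)\le w_{t-1}(\rho^*_{t-1})+L\,d(\rho^*_{t-1},\rho^*_t)+L\,c_t(\rho^*_t).
\]
Summing gives $w_T(\rho^*_T)-w_0(\rho_0)\le L\,\cost^*$. Replacing $\rho^*_T$ and $\rho_0$ by an arbitrary point $x$ changes each term on the left by at most $LD$.
\end{proof}

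\subsection{Bounding the service cost}\label{sec:service}

Let $g_t$ be the minimum of $\langle w_t,\cdot\rangle+\hat\Phi$ over $\Delta_X$, which is attained at $\mu_t$. Using \eqref{eq:kkt}, and testing the minimum for $g_{t-1}$ at $\mu_t$, we get
\[
 L\langle c_t,\mu_t\rangle=\langle w_t-w_{t-1},\mu_t\rangle\le g_t-g_{t-1}.
\]
Sum over $t$, test the minimum for $g_T$ at $\mu_0$, and apply Lemma~\ref{lem:work}:
\[
 L\cdot\serv\le g_T-g_0\le\langle w_T-w_0,\mu_0\rangle\le L\,(\cost^*+2D).
\]

\subsection{Bounding the movement cost}

Since $\mu_t-\mu_{t-1}=2(p_t-p_{t-1})$, Kantorovich duality gives $\W(\mu_{t-1},\mu_t)=2\,\W(p_{t-1},p_t)$. By Lemma~\ref{lem:work} the potentials are nondecreasing in $t$, so stability applies and
\[
 \move\le2S\,\bigl(\|w_T-w_0\|_\infty+D\bigr)\le2LS\,(\cost^*+3D).
\]
This proves Theorem~\ref{thm:alg}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
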